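\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SP}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\,\mathrm d}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
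\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Non-local functionals, total variation, and a logarithmic gap
in the planar Gamma-limit
\footnote{{\bf 2020 Mathematics Subject Classification}: 49J45, 26B30, 42B10
\hfill\break {\it Keywords\,}: Total variation, non-local functional,
Gamma-convergence, cell problem, symmetry breaking}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-local functionals of Brezis--Seeger--Van Schaftingen--Yung with parameter
$\gamma>0$ are known to $\Gamma$-converge to an unidentified multiple of the total
variation. We show that in the plane, for large $\gamma$, this multiple is strictly
smaller than the cost of a jump, with a relative gap of exact order
$\gamma^{-1}\log\gamma$. In every dimension $n\ge3$ the relative gap is $O(\gamma^{-2})$.
\end{abstract}

\section{Introduction}

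Fix a dimension $n$ and a number $\gamma>0$. Given an open set $\Om\subset\R^n$,
a measurable $u\colon\Om\to\R$, and $\lambda>0$, put
\[
E_{\gamma,\lambda}(u,\Om):=\left\{(x,y)\in\Om\times\Om\colon
|u(x)-u(y)|>\lambda|x-y|^{1+\gamma}\right\}
\]
and
\[
F_{\gamma,\lambda}(u,\Om):=\lambda\iint_{E_{\gamma,\lambda}(u,\Om)}|x-y|^{\gamma-n}\id y\id x .
\]
These functionals go back to Brezis--Van Schaftingen--Yung \cite{BVSY} for $\gamma=n$,
and to Brezis--Seeger--Van Schaftingen--Yung \cite{BSSY} for general $\gamma$.

Write $C_n:=\int_{\SP^{n-1}}|\omega_1|\id\omega$. Picenni \cite{Pic} proved that for special
functions of bounded variation,
\[
\lim_{\lambda\to\infty}F_{\gamma,\lambda}(u,\R^n)
=\frac{C_n}{\gamma}|D^au|(\R^n)+\frac{C_n}{\gamma+1}|D^su|(\R^n),
\]
where $D^au$ and $D^su$ are the absolutely continuous and singular parts of $Du$.
Lahti \cite{Lah} showed that the right-hand side bounds the lower limit from below for every
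BV function. Lahti--Li \cite{LL} then identified it as the $\Gamma$-limit with respect to
area-strict convergence. They also noted that the ordinary $\Gamma$-limit cannot exceed
$\frac{C_n}{\gamma+1}|Du|$, because every BV function can be approximated by functions
that only jump.

The existence of the ordinary $\Gamma$-limit was asked in \cite{BSSY} and
\cite[Open Problem 9.3]{Bre}, and was recently established by
Lin--Yang--Yang--Yuan--Zhang \cite{LYYYZ1,LYYYZ2}. The limit has the form
\begin{equation}\label{eq:limit}
\kappa(n,\gamma)\,\frac{C_n}{\gamma+1}\,|Du|(\Om),
\end{equation}
with a constant that is defined only implicitly. The best bounds for it that we know of are
\begin{equation}\label{eq:known}
\frac{(\gamma+1)\log2}{2^{\gamma+1}-1}\le\kappa(n,\gamma)\le1,
\end{equation}
the lower one being due to Gobbino--Picenni \cite{GP}. Whether $\kappa(n,\gamma)=1$,
that is, whether jumps are the cheapest way to produce variation, is the question raised in
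\cite[Remark 1.3]{GP} and recorded as open in \cite[Section 1.1]{Pic2}.

We show that the answer is negative in the plane, and we determine the size of the gap.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,\gamma_0>0$ such that for every $\gamma\ge\gamma_0$,
\begin{equation}\label{eq:main plane}
c\,\frac{\log\gamma}{\gamma}\le 1-\kappa(2,\gamma)\le C\,\frac{\log\gamma}{\gamma},
\end{equation}
and
\begin{equation}\label{eq:main space}
0\le1-\kappa(n,\gamma)\le\frac{C}{\gamma^2}\qquad\text{for all }n\ge3.
\end{equation}
\end{theorem}

Thus for $n\ge2$ the exponentially small lower bound in \eqref{eq:known} is replaced by an
asymptotically sharp one. The costs of a smooth transition and of a jump differ by the factor
$1+1/\gamma$. The gap is of larger order than this difference in the plane, and of smaller
order in all higher dimensions.

The logarithm is a two-dimensional effect. Periodic profiles depending on one variable can
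gain at most $C/\gamma$, see Proposition \ref{prop:laminates}, so nearly optimal planar
profiles must break the symmetry of the problem. This is in contrast with the case
$\gamma=-1$, $\lambda\to0$, treated by Nguyen \cite{Ngu} and by
Antonucci--Gobbino--Migliorini--Picenni \cite{AGMP}, where one-dimensional staircases are
optimal in every dimension.

The competitor that gives the gap is explicit:
\[
u(x)=x_1+X(x_2),
\]
where $X$ is a partial sum of a $1$-periodic Weierstrass function of H\"older exponent $1/2$.
When $\lambda=1$ and $\gamma$ is large, the energy is carried by pairs of points at distance
close to $1$. Our $u$ increases along every unit vector $\omega$ with $\omega_1>0$, and so the
corrugation $X$ costs nothing to leading order. The next term is concave, and each of the
roughly $\log\gamma$ frequencies of $X$ lowers it by the same amount. This works because the
circle contains only two vectors orthogonal to $e_1$.

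For the lower bounds we take a Fourier transform in the \emph{values} of $u$, which makes the
energy a quadratic form in the functions $e^{i\tau u}$. We then compare it with a form whose
multiplier is nonnegative. The last step follows the principle of the linear programming
bounds for energy minimization, see e.g.\ Cohn--Kumar \cite{CK}.

\section{Definitions}\label{sec:definitions}

\subsection{Basic notation}

Throughout, $n\ge2$ and
\[
\beta:=\gamma+1,\qquad \rho(s):=s^{1/\beta}.
\]
Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line
to line. In particular they do not depend on $\gamma$ or $u$. Surface measure on the sphere is
denoted by $\mathrm d\omega$, so that $C_2=4$ and $C_3=2\pi$. We write $Q:=(0,1)^n$,
$\ell(x):=x_1$, and $\Delta_zu(x):=u(x+z)-u(x)$. The middle one of three real numbers is denoted
by $\med$.

We use van der Corput's lemma in the following form, see \cite[Chapter VIII, \S1.2]{Ste}.
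If $\varphi$ is real and smooth with $|\varphi''|\ge\mu$ on an interval $I$, and $a$ is smooth and
monotone, then $|\int_Ia\,e^{i\varphi}|\le C\mu^{-1/2}\sup_I|a|$. Together with the first
derivative test, it gives an absolute constant $K_1\ge1$ such that
\begin{equation}\label{eq:arc}
\left|\int_I\cos(\xi\cdot\omega)\id\omega\right|\le K_1|\xi|^{-1/2}
\qquad\text{for every arc }I\subset\SP^1\text{ and }\xi\in\R^2\setminus\{0\}.
\end{equation}

\subsection{$\Gamma$-convergence}

We say that the functionals $F_{\gamma,\lambda}(\cdot,\Om)$ $\Gamma$-converge to $\Phi$ if, for every
sequence $\lambda_k\to\infty$ and every $u$, the following hold. All sequences $u_k\to u$ satisfy
$\liminf_kF_{\gamma,\lambda_k}(u_k,\Om)\ge\Phi(u)$, and some sequence $u_k\to u$, called a recovery
sequence, satisfies $\lim_kF_{\gamma,\lambda_k}(u_k,\Om)=\Phi(u)$. The next result defines $\kappa$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.5]{LYYYZ2}}]\label{thm:existence}
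For every $\gamma>0$ there is $\kappa(n,\gamma)>0$ such that $F_{\gamma,\lambda}(\cdot,\Om)$
$\Gamma$-converges to \eqref{eq:limit} as $\lambda\to\infty$. This holds in $L^1(\Om)$ if $\Om$ is
a bounded Lipschitz domain, and in $L^1_{\loc}$ if $\Om=\R^n$. The limit is infinite when $Du$ is not a
finite measure.
\end{theorem}

\subsection{The periodic cell problem}

\begin{definition}
The class $\cA_n$ consists of the functions $u=\ell+\phi$, where $\phi\colon\R^n\to\R$ is bounded,
Borel, and $L\Z^n$-periodic for some $L>0$. The mean of a periodic function over a period cube is
denoted by $\mean{\cdot}$, and the mean of the characteristic function of a periodic set by $\PP(\cdot)$.
For $u\in\cA_n$ we set
\[
\cF(u):=\int_{\R^n}|z|^{\gamma-n}\,\PP\big(|\Delta_zu|>|z|^\beta\big)\id z .
\]
\end{definition}

For $u\in\cA_n$, the increment $\Delta_zu$ is periodic, and
\begin{equation}\label{eq:increments}
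\mean{\Delta_zu}=z_1,\qquad |\Delta_zu|\le|z|+2\sup|\phi| .
\end{equation}
Moreover, $-\Delta_zu$ is a translate of $\Delta_{-z}u$. Polar coordinates give $\cF(\ell)=C_n/\gamma$.

The following is a periodic version of the cell formula in \cite{LYYYZ1}. Modifications near the
boundary of this kind go back to \cite{Ngu}.

\begin{lemma}\label{lem:cell}
We have $\kappa(n,\gamma)\,C_n/\beta=\inf_{u\in\cA_n}\cF(u)$.
\end{lemma}

\begin{proof}
Let $\eps:=\lambda^{-1/\gamma}$. If $u\in\cA_n$, then $u_\lambda(x):=\eps u(x/\eps)$ converges uniformly to
$\ell$. By a change of variables, $F_{\gamma,\lambda}(u_\lambda,Q)$ is at most the average over $\eps^{-1}Q$
of the bounded periodic function
\[
x\mapsto\int_{\R^n}|z|^{\gamma-n}\one_{\{|\Delta_zu(x)|>|z|^\beta\}}\id z .
\]
This average tends to $\cF(u)$, which proves the inequality ``$\le$''.

Conversely, let $u_\lambda\to\ell$ in $L^1(Q)$ be a recovery sequence. Put $d:=\dist(\cdot,\partial Q)$ and
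$v_\lambda:=\med(\ell-d,u_\lambda,\ell+d)$ on $Q$. Extend $v_\lambda$ to $\R^n$ so that $v_\lambda-\ell$ is
$\Z^n$-periodic. For $x\in Q$ we have
\[
|v_\lambda(x)-v_\lambda(y)|\le
\begin{cases}
\max\{|u_\lambda(x)-u_\lambda(y)|,\,2|x-y|\}&\text{if }y\in Q,\\
2|x-y|&\text{if }y\notin Q.
\end{cases}
\]
Hence a pair in $E_{\gamma,\lambda}(v_\lambda,\R^n)\cap(Q\times\R^n)$ that does not belong to
$E_{\gamma,\lambda}(u_\lambda,Q)$ satisfies $\lambda|x-y|^\gamma<2$, and one of its points lies in
\[
N_\lambda:=\{x\in Q\colon v_\lambda(x)\ne u_\lambda(x)\text{ or }d(x)<(2/\lambda)^{1/\gamma}\}.
\]
Such pairs contribute at most $4\gamma^{-1}|\SP^{n-1}|\,|N_\lambda|$ to the energy, and $|N_\lambda|\to0$.
Thus $w_\lambda(x):=\eps^{-1}v_\lambda(\eps x)$ belongs to $\cA_n$ and satisfies
$\cF(w_\lambda)\le F_{\gamma,\lambda}(u_\lambda,Q)+o(1)$.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section $\beta\ge8$, and $u\in\cA_n$ is fixed.

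\subsection{A Fourier representation}

We begin by smoothing the threshold slightly. Take $\chi\in C_c^\infty((1,1+\beta^{-2}))$ with $\chi\ge0$
and $\int\chi=1$, and let
\[
\Theta(t):=\int\sigma\chi(\sigma)\one_{\{t>\sigma\}}\id\sigma,
\qquad\text{so that}\qquad
\one_{\{t>2\}}\le\Theta(t)\le(1+\beta^{-2})\one_{\{t>1\}} .
\]
For $v\in\R^n$ define the directional energy
\[
A(v):=\int_0^\infty\mean{\Theta\big(\Delta_{\rho(s)v}u/s\big)}\frac{\mathrm ds}{\rho(s)}\ \ge0 .
\]
It is finite by \eqref{eq:increments}. Substituting $z=\rho(s)\omega$, we obtain
\begin{equation}\label{eq:F and A}
\beta\cF(u)=2\int_{\SP^{n-1}}\int_0^\infty\PP\big(\Delta_{\rho(s)\omega}u>s\big)\frac{\mathrm ds}{\rho(s)}\id\omega
\ge\frac{2}{1+\beta^{-2}}\int_{\SP^{n-1}}A\id\omega .
\end{equation}
Our aim is therefore to compare $\int A\id\omega$ with $C_n/2$.

Let $h(s):=\int\sigma\chi(\sigma)e^{i\sigma s}\id\sigma$. This is an entire function. For $\im s\ge0$ it
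satisfies $|h(s)|\le2e^{-\im s}$, and $h(s)e^{\im s}$ decays faster than any power of $|s|$.
For $j\in\{-2,-1,0,1\}$ and $y\in\R$, put
\[
I_j(y):=\int_0^\infty h(s)\rho(s)^je^{-iy\rho(s)}\id s,\qquad R_j(y):=I_j(y)-ie^{-iy}.
\]

\begin{lemma}\label{lem:R}
We have $\int_0^\infty h\id s=i$, and
\[
|R_j(y)|\le C\,\frac{1+|y|}{\beta}\qquad\text{for all }y\in\R.
\]
If $j\le-1$ and $|y|\ge\beta$, then also $|R_j(y)|\le C(|y|/\beta)^{1/2}$.
\end{lemma}

\begin{proof}
In the closed first quadrant, $0\le\im\rho(s)\le\frac{\pi}{2\beta}|s|^{1/\beta-1}\im s$. Hence the integrand
decays rapidly there. By Cauchy's theorem, the path of integration may be replaced by $[0,Y]$ followed by the
ray $Y+i[0,\infty)$, for any $Y\ge0$.

First let $y\le\beta$, and take $Y=0$. Then
\[
I_j(y)=i\int_0^\infty h(it)\rho(it)^je^{-iy\rho(it)}\id t,
\qquad 0<h(it)\le2e^{-t},\qquad\int_0^\infty h(it)\id t=1 .
\]
This shows that $I_0(0)=i$, and that $|I_j(y)|\le C$ for $y\le0$. Join $1$ to $\rho(it)$ by the path
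$\zeta=\exp(\theta(\log t+i\pi/2)/\beta)$, $\theta\in[0,1]$. On it, $y\im\zeta\le2+2t^{1/8}$, and both
$|\zeta|^j$ and $|\zeta|^{j+1}$ are at most $t^{1/4}+t^{-1/4}$. Differentiating $\zeta^je^{-iy\zeta}$ in $\theta$,
we get
\[
\big|\rho(it)^je^{-iy\rho(it)}-e^{-iy}\big|
\le\frac{2+|y|}{\beta}\,(|\log t|+2)(t^{1/4}+t^{-1/4})\,e^{2+2t^{1/8}} .
\]
Integration against $h(it)$ proves the claims for $y\le\beta$.

Now let $a:=y/\beta>1$. Choose $Y$ so that $y\rho'(Y)=1/2$. This means that $Y=2a\rho(Y)$ and
$\rho(Y)=(2a)^{1/\gamma}$. On the vertical ray $|\rho'|\le\rho'(Y)$, and so $y\im\rho(Y+it)\le t/2$. Thus the ray
contributes at most $C\rho(Y)^j$. On an interval $[S/2,S]$, the phase $\sigma s-y\rho(s)$ has second derivative at
least $a\rho(S)/(2S^2)$. By van der Corput's lemma, applied for each $\sigma$, this interval contributes at most
$Ca^{-1/2}S\rho(S)^{j-1/2}$. Summing the geometric series over $S=2^{-k}Y$, $k\ge0$, we arrive at
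\[
|I_j(y)|\le Ca^{1/2}\rho(Y)^{j+1/2}.
\]
This is at most $Ca^{1/2}$ if $j\le-1$, and at most $Ca$ in all cases.
\end{proof}

The multiplier of the problem is
\begin{equation}\label{eq:m}
m(y):=\frac12\im\big[I_{-1}(0)-I_{-1}(y)\big]=\frac{1-\cos y}{2}+p(y),
\qquad p(y):=\frac12\im\big[R_{-1}(0)-R_{-1}(y)\big].
\end{equation}
We have $R_j'=-iR_{j+1}$ and $R_0(0)=0$. In particular $p(0)=p'(0)=0$, and Lemma \ref{lem:R} gives
\begin{equation}\label{eq:p}
|p(y)|\le\frac{Cy^2}{\beta},\qquad |p'(y)|\le\frac{C|y|}{\beta},\qquad
\left|\int_0^yp(t)\id t\right|\le\frac C\beta\min\{|y|,|y|^3\}.
\end{equation}
Here we use the bound on $R_1$ for $|y|\le1$, and the bounds on $R_0$, $R_{-1}$, $R_{-2}$ for $|y|\ge1$.
Also, $m$ is bounded, with a bound that depends on $\beta$ and $\chi$.

\begin{proposition}\label{prop:representation}
There is a nonnegative Borel measure $\Pi$ on $\R^n$ with $\int\min\{1,|\xi|^2\}\id\Pi<\infty$ such that
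\[
A(v)=\frac{v_1}{2}+\int_{\R^n}m(\xi\cdot v)\id\Pi(\xi)\qquad\text{for all }v\in\R^n.
\]
If $u$ depends only on $x_1$, then $\Pi$ is concentrated on the $\xi_1$-axis.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $u$, $v$, $\beta$, and $\chi$. For $\tau>0$, expand the periodic
function $e^{i\tau(u-\ell)}$ in a Fourier series. Parseval's identity gives a probability measure $\mu_\tau$ on
$\tau e_1+\frac{2\pi}{L}\Z^n$ such that
\[
\mean{e^{-i\tau\Delta_zu}}=\int e^{-i\xi\cdot z}\id\mu_\tau(\xi)\qquad\text{for all }z\in\R^n.
\]
With $r_\tau:=\tau^{-1/\beta}$, define $\Pi$ by
\[
\int f\id\Pi:=\frac2\pi\int_0^\infty\int f(r_\tau\xi)\id\mu_\tau(\xi)\,\frac{\mathrm d\tau}{\tau^2r_\tau}.
\]
The last claim of the proposition is then clear. By \eqref{eq:increments},
\[
\int\min\{1,r^2|\xi|^2\}\id\mu_\tau
\le Cr^{-n}\int_{|z|<r}\mean{1-\cos(\tau\Delta_zu)}\id z\le C\min\{1,\tau^2(1+r)^2\}.
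\]
Taking $r=r_\tau$, we obtain the integrability of $\min\{1,|\xi|^2\}$.

The partial integrals of $\int_0^\infty\tau^{-1}\sin(a\tau)\id\tau=\frac\pi2\sgn a$ are uniformly bounded. It follows
that
\[
\Theta(t/s)=\frac1\pi\im\int_0^\infty h(\tau s)\,\frac{1-e^{-i\tau t}}{\tau}\id\tau,
\qquad t\in\R,\ s>0 .
\]
Put
\[
g(\tau,r):=\frac{1-\mean{e^{-i\tau\Delta_{rv}u}}}{\tau r}-iv_1e^{-\tau}.
\]
Then
\[
A(v)=\frac1\pi\im\int_0^\infty\!\!\int_0^\infty h(\tau s)g(\tau,\rho(s))\id\tau\id s
+\frac{v_1}{\pi}\int_0^\infty\left(\re\int_0^\infty h(\tau s)e^{-\tau}\id\tau\right)\mathrm ds .
\]
The expression in parentheses equals $\int\sigma\chi(\sigma)(1+\sigma^2s^2)^{-1}\id\sigma$, and so the second term is
$v_1/2$.

By \eqref{eq:increments}, we have $|g(\tau,r)|\le C\tau(r+1/r)$ for $\tau\le1$, and
$|g(\tau,r)|\le2/(\tau r)+Ce^{-\tau}$ for $\tau\ge1$. After the substitution $s\mapsto s/\tau$, these bounds show that
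the double integral converges absolutely. So the first term equals
\[
\frac1\pi\int_0^\infty\left(\im\int_0^\infty h(s)\,g(\tau,r_\tau\rho(s))\id s\right)\frac{\mathrm d\tau}{\tau}.
\]
Since $\int_0^\infty h\id s=i$, the summand $-iv_1e^{-\tau}$ of $g$ does not contribute to the imaginary part. By
\eqref{eq:m}, what remains is $\int m(\xi\cdot v)\id\Pi$.
\end{proof}

By Fubini's theorem, every bounded measurable weight $\alpha$ on the sphere satisfies
\begin{equation}\label{eq:weight}
\int_{\SP^{n-1}}\alpha A\id\omega=\frac12\int_{\SP^{n-1}}\alpha\,\omega_1\id\omega
+\int_{\R^n}\left(\int_{\SP^{n-1}}\alpha(\omega)\,m(\xi\cdot\omega)\id\omega\right)\mathrm d\Pi(\xi).
\end{equation}
The choice $\alpha=\sgn\omega_1$ produces the desired constant $C_n/2$ and removes the main part of $m$, which is even.
We will increase this weight near the equator $\{\omega_1=0\}$, just enough to dominate the remainder $p$.

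\subsection{Lower bound in the plane}

Let $n=2$, and put
\[
\Lambda(k):=\min\{k^2/\beta,\ k^{1/2}/\beta,\ \beta^{-1/2}\},\qquad k\ge0 .
\]

\begin{lemma}\label{lem:plane}
There is an absolute constant $K_0$ with the following property. Let $w\colon\SP^1\to[0,1]$ be a nonincreasing
function of $|\omega_1|$ such that
\begin{equation}\label{eq:w condition}
\int_{\SP^1}w(\omega)\big(1-\cos(\xi\cdot\omega)\big)\id\omega\ge K_0\Lambda(|\xi|)
\qquad\text{for }\Pi\text{-a.e. }\xi .
\end{equation}
Then
\[
\beta\cF(u)\ge\frac{1}{1+\beta^{-2}}\left(4-\int_{\SP^1}w|\omega_1|\id\omega\right).
\]
\end{lemma}

\begin{proof}
Let $\alpha:=w+(1-w)\sgn\omega_1$. Then $|\alpha|\le1$, and the variation of $\alpha$ on the circle is at most $8$.
With $k:=|\xi|$, we claim that
\begin{equation}\label{eq:plane error}
\left|\int_{\SP^1}\alpha(\omega)\,p(\xi\cdot\omega)\id\omega\right|\le C\Lambda(k).
\end{equation}
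For $k\le1$ this follows from \eqref{eq:p}. Let $k\ge1$. Lemma \ref{lem:R} gives $|R_{-1}(0)|\le C\Lambda(k)$, as well as
\[
|R_{-1}(y)|+|R_{-2}(y)|\le Ck^{1/2}\Lambda(k)\qquad\text{for }|y|\le k.
\]
Write $\xi\cdot\omega=k\cos\varphi$. The set where $|\sin\varphi|\le k^{-1/2}$ contributes at most $C\Lambda(k)$ to
$\int\alpha R_{-1}(k\cos\varphi)\id\varphi$. On the two remaining arcs we integrate by parts, using
\[
R_{-1}(k\cos\varphi)=\frac{1}{ik\sin\varphi}\,\frac{\mathrm d}{\mathrm d\varphi}R_{-2}(k\cos\varphi).
\]
On these arcs both the supremum and the variation of $\alpha/(k\sin\varphi)$ are at most $Ck^{-1/2}$. This proves
\eqref{eq:plane error}.

The even part of $\alpha$ is $w$. Hence by \eqref{eq:m},
\[
\int_{\SP^1}\alpha\,m(\xi\cdot\omega)\id\omega\ge\frac12\int_{\SP^1}w\,(1-\cos(\xi\cdot\omega))\id\omega-C\Lambda(k),
\]
which is nonnegative $\Pi$-a.e.\ if $K_0=2C$. Since $A\ge0$ and $\alpha\le1$, from \eqref{eq:weight} we get
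\[
\int_{\SP^1}A\id\omega\ge\int_{\SP^1}\alpha A\id\omega\ge\frac12\int_{\SP^1}(1-w)|\omega_1|\id\omega .
\]
Now apply \eqref{eq:F and A}.
\end{proof}

\begin{proposition}\label{prop:plane lower}
If $\beta$ is large enough, then $\beta\cF(u)\ge4-C\beta^{-1}\log\beta$ for every $u\in\cA_2$.
\end{proposition}

\begin{proof}
Let $K\ge1$ be an absolute constant to be chosen, let $\beta\ge K$, and put
\[
w:=\min\left\{1,\frac{K}{\beta\omega_1^2}\right\}.
\]
Then $\int w|\omega_1|\id\omega\le CK\beta^{-1}\log\beta$. It remains to verify \eqref{eq:w condition}. Denote its
left-hand side by $W(\xi)$, and let $k:=|\xi|$.

If $k\le K_1^2$, with $K_1$ from \eqref{eq:arc}, we only use that $w\ge K/\beta$. This gives
\[
W(\xi)\ge cK\beta^{-1}\min\{1,k^2\}\ge cK\Lambda(k).
\]
If $k>K_1^2$, let $\eta:=\max\{K_1k^{-1/2},(K/\beta)^{1/2}\}\le1$, and let $I$ be the arc of length $2\eta$ centered
at $e_2$. On $I$ we have $w\ge K/(\beta\eta^2)$, and \eqref{eq:arc} gives $\int_I(1-\cos(\xi\cdot\omega))\id\omega\ge\eta$.
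Hence
\[
W(\xi)\ge\frac{K}{\beta\eta}\ge\frac{K^{1/2}}{K_1}\Lambda(k).
\]
So \eqref{eq:w condition} holds for all $\xi$ when $K$ is large.
\end{proof}

For profiles of one variable, a smaller weight suffices and the logarithm disappears.

\begin{proposition}\label{prop:laminates}
If $\beta$ is large enough, then $\beta\cF(u)\ge4-C\beta^{-1}$ for every $u\in\cA_2$ that depends only on $x_1$.
\end{proposition}

\begin{proof}
Let $\beta\ge K\ge1$ and $\eta_0:=(K/\beta)^{1/2}$. Put $w:=1$ for $|\omega_1|\le\eta_0$, and
$w:=K\beta^{-1}|\omega_1|^{-3/2}$ otherwise. Then $\int w|\omega_1|\id\omega\le CK/\beta$. By Proposition
\ref{prop:representation}, we need to check \eqref{eq:w condition} only for $\xi=\pm ke_1$.

For $k\le2$ we use $w\ge K/\beta$ as before. For $k>2$, let $\eta:=\max\{2/k,\eta_0\}$. Then
\[
\int_{\{|\omega_1|<\eta\}}(1-\cos(k\omega_1))\id\omega\ge2\int_{-\eta}^\eta(1-\cos kt)\id t\ge2\eta .
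\]
Thus the left-hand side of \eqref{eq:w condition} is at least $2\eta_0$ if $\eta=\eta_0$, and at least
$2K\beta^{-1}\eta^{-1/2}\ge Kk^{1/2}/\beta$ otherwise. In both cases it is at least $K^{1/2}\Lambda(k)$, and it suffices
to take $K$ large.
\end{proof}

\subsection{Higher dimensions}

First let $n=3$. Denote
\[
A_\pm:=\int_{\{\omega\in\SP^2\colon\pm\omega_1>0\}}A\id\omega,
\qquad V:=\int_0^1\big[A(te_1)-A(-te_1)\big]\id t .
\]
The quantity $V$ only involves increments of $u$ in the direction $e_1$. We will compare $A_++A_-$ with $V$, and then
estimate $V$ by a real variable argument.

\begin{lemma}\label{lem:reduction}
If $\beta$ is large enough, then $A_++A_-\ge A_-+2\pi V-C\beta^{-2}$.
\end{lemma}

\begin{proof}
Let $\eta:=K/\beta\le1/2$, with $K$ an absolute constant to be chosen. Put
\[
T:=\{\omega\in\SP^2\colon-\eta<\omega_1<0\},\qquad\alpha:=\sgn\omega_1+\one_T .
\]
Then $1-\alpha\ge\one_{\{\omega_1<0\}}$, and so $A_++A_-\ge A_-+\int\alpha A\id\omega$. Recall that $\omega_1$ has constant
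density $2\pi$ on $[-1,1]$ under the surface measure. Hence Proposition \ref{prop:representation} and \eqref{eq:m} give
\[
\int_{\SP^2}\alpha A\id\omega-2\pi V=-\frac{\pi\eta^2}{2}+\int D\id\Pi ,
\]
where, with $G(\xi):=\int_{\SP^2}\alpha(\omega)p(\xi\cdot\omega)\id\omega$,
\begin{equation}\label{eq:D}
D(\xi)=\frac12\int_T(1-\cos(\xi\cdot\omega))\id\omega+\big[G(\xi)-G(\xi_1e_1)\big]
+2\pi\int_{-\eta}^0p(t\xi_1)\id t .
\end{equation}
It is enough to show that $D\ge0$. Write $\xi=(\xi_1,\xi')$.

The functions $a=\alpha$ and $a=\alpha\omega_2^2$ are bounded, and their variation along every half of a great circle is
at most $C$. Use spherical coordinates with pole $\xi/|\xi|$, and integrate by parts along the meridians. For any
$f\in C^1(\R)$ this gives
\[
\left|\int_{\SP^2}a(\omega)f'(\xi\cdot\omega)\id\omega\right|\le\frac{C}{|\xi|}\sup_{|y|\le|\xi|}|f(y)| .
\]
Taking $f(y)=\int_0^yp$ and $f=p'$, from \eqref{eq:p} we get $|G|+|\partial_2^2G|\le C/\beta$ on $\R^3$. Since $G$ is
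invariant under rotations about the $\xi_1$-axis, it follows that
\[
|G(\xi)-G(\xi_1e_1)|\le\frac C\beta\min\{1,|\xi'|^2\}.
\]
Again by \eqref{eq:p}, the last term of \eqref{eq:D} has modulus at most $C\eta\beta^{-1}\min\{1,\eta^2\xi_1^2\}$.

The first term of \eqref{eq:D} equals
\[
\pi\int_0^\eta\Big[1-\cos(t\xi_1)\,J_0\big(|\xi'|\sqrt{1-t^2}\big)\Big]\id t,
\]
where $J_0$ is the Bessel function. We have $1-|J_0(r)|\ge c\min\{1,r^2\}$ and
$\int_0^\eta(1-|\cos t\xi_1|)\id t\ge c\eta\min\{1,\eta^2\xi_1^2\}$. So this term is at least
\[
c\eta\big(\min\{1,|\xi'|^2\}+\min\{1,\eta^2\xi_1^2\}\big).
\]
It dominates the other two if $K$ is large and $\beta\ge2K$.
\end{proof}

\begin{lemma}\label{lem:vertical}
For every $\delta\in[1/\beta,1]$,
\[
V\ge\frac12-\frac{C}{\beta\delta}A_--\frac{C\delta}{\beta}(A_++A_-).
\]
\end{lemma}

\begin{proof}
We first show that for $\eps\in[1/\beta,1]$,
\begin{equation}\label{eq:two steps}
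\int_0^\infty\int_0^1\PP\big(\Delta_{\pm t\rho(s)e_1}u>\eps s\big)\id t\,\frac{\mathrm ds}{\rho(s)}\le\frac C\eps A_\pm .
\end{equation}
Let $s':=\eps s/4$ and $q:=\rho(s)/\rho(s')=(4/\eps)^{1/\beta}\in[1,2]$. If $\omega=(\omega_1,\omega')\in\SP^2$ has
$\omega_1=\pm qt/2$, and $\bar\omega:=(\omega_1,-\omega')$, then $\pm t\rho(s)e_1=\rho(s')\omega+\rho(s')\bar\omega$.
If the increment along this sum exceeds $4s'$, then one of the two steps has increment exceeding $2s'$. So the probability
in \eqref{eq:two steps} is at most
\[
\mean{\Theta(\Delta_{\rho(s')\omega}u/s')}+\mean{\Theta(\Delta_{\rho(s')\bar\omega}u/s')} .
\]
Averaging over $\omega'$, and changing variables from $(t,s)$ to $(\omega_1,s')$, we get \eqref{eq:two steps}.

Now consider the truncations
\[
\psi_s(a):=\int\chi(\sigma)\med(-\sigma s,a,\sigma s)\id\sigma,
\qquad\text{for which}\qquad\partial_s\psi_s(a)=\Theta(a/s)-\Theta(-a/s).
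\]
Put
\[
g(r,s):=\mean{\psi_s(\Delta_{re_1}u)},\qquad H(r,s):=\frac1{r^2}\int_0^rg(r',s)\id r' .
\]
The functions $g$ and $\partial_sg$ are continuous for $s>0$, and so $H$ is $C^1$ on $(0,\infty)^2$. We have
\[
\int_0^\infty(\partial_sH)(\rho(s),s)\id s=V,\qquad
-\partial_rH(r,s)=\frac1{r^2}\int_0^1\big[g(tr,s)+g((1-t)r,s)-g(r,s)\big]\id t .
\]
Moreover, $|H(\rho(s),s)|\le2s/\rho(s)\to0$ as $s\to0$, and $H(\rho(s),s)=1/2$ for large $s$ by \eqref{eq:increments}.
Integrating the derivative of $s\mapsto H(\rho(s),s)$, we find
\begin{equation}\label{eq:V identity}
V=\frac12+\frac1\beta\int_0^\infty\int_0^1\mean{\psi_s(a_1)+\psi_s(a_2)-\psi_s(a_1+a_2)}\id t\,\frac{\mathrm ds}{s\rho(s)},
\end{equation}
where $a_1:=\Delta_{t\rho(s)e_1}u(x)$ and $a_2:=\Delta_{(1-t)\rho(s)e_1}u(x+t\rho(s)e_1)$.

The function $\psi_s$ is $1$-Lipschitz, bounded by $2s$ in modulus, concave on $[0,\infty)$, and equal to the identity on
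$[-s,s]$. Therefore
\[
\psi_s(a_1)+\psi_s(a_2)-\psi_s(a_1+a_2)\ge
-6s\sum_{i=1}^2\one_{\{a_i<-\delta s\}}-4\delta s\sum_{i=1}^2\one_{\{|a_i|>s/2\}} .
\]
Indeed, the left-hand side is always at least $-6s$, and it vanishes if $|a_1|,|a_2|\le s/2$. If $a_1,a_2\ge-\delta s$, then
replacing $a_1,a_2$ by their positive parts changes it by at most $4\delta s$ and makes it nonnegative.

We insert this into \eqref{eq:V identity}, and apply \eqref{eq:two steps} with $\eps=\delta$ and with $\eps=1/2$.
\end{proof}

\begin{proposition}\label{prop:space lower}
If $\beta$ is larger than an absolute constant, then $\kappa(n,\gamma)\ge1-C\beta^{-2}$ for all $n\ge3$.
\end{proposition}

\begin{proof}
Let $n=3$. In Lemma \ref{lem:vertical}, take $\delta$ to be a sufficiently large absolute multiple of $1/\beta$. Then
\[
2\pi V\ge\pi-A_--C\beta^{-2}(A_++A_-).
\]
Together with Lemma \ref{lem:reduction}, this gives $A_++A_-\ge\pi-C\beta^{-2}$. Since $C_3=2\pi$, the claim follows from
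\eqref{eq:F and A} and Lemma \ref{lem:cell}.

For $n\ge4$ we show that $\kappa(n,\gamma)\ge\kappa(3,\gamma)$. We use slicing as in \cite{AGMP,GP}, but with
three-dimensional slices. Let $\mathrm dP$ be the invariant probability measure on the three-dimensional subspaces
$P\subset\R^n$, and let $b_n:=|\SP^{n-1}|/|\SP^2|$. In polar coordinates,
\begin{equation}\label{eq:grassmann}
\int_{\R^n}f(z)|z|^{3-n}\id z=b_n\int\int_Pf(z)\id z\id P\qquad\text{for Borel }f\ge0 .
\end{equation}
Hence, for the unit ball $B\subset\R^n$,
\[
F_{\gamma,\lambda}(v,B)=b_n\int\int_{P^\perp}F_{\gamma,\lambda}\big(v|_{y+P},B\cap(y+P)\big)\id y\id P,
\]
where the functionals on the right are three-dimensional.

Take a recovery sequence for $\ell$ in $B$, and pass to a subsequence whose $L^1$-distances to $\ell$ are summable. For every
$P$, it converges in $L^1$ on almost every slice. By Fatou's lemma and Theorem \ref{thm:existence},
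\[
\kappa(n,\gamma)\,C_n\ge\kappa(3,\gamma)\,b_nC_3\int|\pi_Pe_1|\id P,
\]
where $\pi_P$ is the orthogonal projection onto $P$. Finally, \eqref{eq:grassmann} with $f(z)=|z_1|\one_B(z)$ shows that
$b_nC_3\int|\pi_Pe_1|\id P=C_n$.
\end{proof}

\section{Upper bound}\label{sec:upper}

In this section $n=2$, and $\beta$ is larger than a suitable absolute constant. For $z_2,b\in\R$, put
\[
\Phi(z_2,b):=\int_\R|z|^{\beta-3}\,\one_{\{|z_1+b|>|z|^\beta\}}\id z_1 .
\]
If $X$ is bounded and $1$-periodic, and $u(x)=x_1+X(x_2)$, then
\begin{equation}\label{eq:F and Phi}
\cF(u)=\int_\R\int_0^1\Phi\big(z_2,X(t+z_2)-X(t)\big)\id t\id z_2,
\qquad\text{while}\qquad\int_\R\Phi(z_2,0)\id z_2=\cF(\ell)=\frac4\gamma .
\end{equation}
The gain comes from the fact that, up to a negligible error, $\Phi$ is strictly concave in $b$ near $b=0$.
Let $\sigma_0:=\beta^{-3/4}$.

\begin{lemma}\label{lem:concavity}
Suppose that $\sigma:=1-|z_2|\ge\sigma_0$ and $|b|\le\frac14\sqrt\sigma$. Then
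\[
\Phi(z_2,b)\le\Phi(z_2,0)-\frac{b^2}{36\,\beta^2\sigma^2}+\beta^{-3}.
\]
\end{lemma}

\begin{proof}
Let $r(t):=(t^2+z_2^2)^{1/2}$, and consider the strictly convex function $q(t):=r(t)^\beta-t$. Note that
$1-2\sigma\le z_2^2\le1-\sigma$ and $\beta\sigma\ge\beta^{1/4}$. For $|t|\le\frac12\sqrt\sigma$ we have
$r^2\le1-\frac34\sigma$, and hence
\begin{equation}\label{eq:tiny}
r(t)^\beta\le r(t)^{\beta-3}\le e^{-\frac38(\beta-3)\sigma}\le\beta^{-3}.
\end{equation}
It follows that $q(\frac12\sqrt\sigma)<-\frac14\sqrt\sigma$. On the other hand,
$q(2\sqrt\sigma)\ge(1+2\sigma)^{\beta/2}-2>\frac14$. Thus for $|b|\le\frac14\sqrt\sigma$, the equation $q(Z)=b$ has exactly one
solution $Z=Z(b)$ larger than $\frac12\sqrt\sigma$. It satisfies $Z<2\sqrt\sigma$ and $q'(Z)>0$, and it depends smoothly on $b$.
Define
\[
f(b):=\int_0^{Z(b)}r(t)^{\beta-3}\id t .
\]

The set $\{t\colon t+b>r(t)^\beta\}$ is contained in $(-b,Z(b))$, and the set $\{t\colon-t-b>r(t)^\beta\}$ is contained in
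$(-Z(-b),-b)$. For $b=0$, the union of the two sets contains every $t$ with $\frac12\sqrt\sigma\le|t|<Z(0)$. Using
\eqref{eq:tiny}, we conclude that
\begin{equation}\label{eq:Phi and f}
\Phi(z_2,b)\le f(b)+f(-b),\qquad\Phi(z_2,0)\ge2f(0)-\beta^{-3}.
\end{equation}

Let $N(t):=r^{3-\beta}q'(t)=\beta rt-r^{3-\beta}$. At $t=Z(b)$ we have
\[
Z'=\frac{r^{3-\beta}}{N},\qquad f'=\frac1N,\qquad 0<N\le\beta rZ,\qquad N'\ge\beta r .
\]
Since $r^\beta=Z+b$, this gives
\[
-f''(b)=\frac{N'r^{3-\beta}}{N^3}\ge\frac{r}{\beta^2Z^3(Z+b)}.
\]
Here $Z^3(Z+b)\le18\sigma^2$, and $r\ge1/2$ because $r^\beta\ge\frac14\sqrt\sigma\ge2^{-\beta}$. Hence
$f''\le-1/(36\beta^2\sigma^2)$ on the whole interval $|b|\le\frac14\sqrt\sigma$. The claim now follows from \eqref{eq:Phi and f}.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $M$ be the largest integer with $4^M\le\beta^{1/4}$, and let
\[
u(x):=x_1+X(x_2),\qquad X(t):=\frac1{100}\sum_{j=1}^M2^{-j}\cos(2\pi4^jt).
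\]
Then $\beta\cF(u)\le4-c\beta^{-1}\log\beta$.
\end{proposition}

\begin{proof}
We have $|X|\le1/100$ and $|X'|\le2^M\le\beta^{1/8}$. If $4^{-k-1}<|a|\le4^{-k}$ with $k\ge0$, then
\[
100\,|X(t+a)-X(t)|\le\sum_{1\le j\le k}2\pi\,2^j|a|+\sum_{j>k}2^{1-j}\le(4\pi+4)|a|^{1/2}.
\]
By periodicity, the increment $b=b(t,z_2):=X(t+z_2)-X(t)$ therefore satisfies
\begin{equation}\label{eq:b bounds}
|b|\le\tfrac14\dist(z_2,\Z)^{1/2}\qquad\text{and}\qquad|b|\le\beta^{1/8}\dist(z_2,\Z).
\end{equation}
We estimate $\cF(u)-\cF(\ell)$ by splitting the $z_2$-integral in \eqref{eq:F and Phi} into two parts.

First consider $|z_2|\le1-\sigma_0$. Here Lemma \ref{lem:concavity} applies, by \eqref{eq:b bounds}. With $\sigma=1-|z_2|$,
orthogonality gives
\[
\int_0^1b(t,z_2)^2\id t=10^{-4}\sum_{j=1}^M4^{-j}\big(1-\cos(2\pi4^j\sigma)\big).
\]
The $j$th cosine is nonpositive on $[4^{-j-1},3\cdot4^{-j-1}]$. This interval is contained in $[\sigma_0,1]$, and the integral of
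$4^{-j}\sigma^{-2}$ over it equals $8/3$. Hence
\begin{equation}\label{eq:inner}
\int_{\{|z_2|\le1-\sigma_0\}}\int_0^1\big[\Phi(z_2,b)-\Phi(z_2,0)\big]\id t\id z_2\le-\frac{cM}{\beta^2}+\frac{2}{\beta^3}.
\end{equation}

Next consider $|z_2|>1-\sigma_0$. If $|z_1+b|>|z|^\beta$, then $|z|^\beta<|z|+1$, which forces $|z|\le1+1/\beta$. Consequently
$\dist(z_2,\Z)\le\sigma_0$ and $z_1^2\le5\sigma_0$, and then $|b|\le\beta^{-5/8}$ by \eqref{eq:b bounds}. So every $z$ in this region that
is counted for $u$ but not for $\ell$ satisfies
\[
|z_1|\le\sqrt5\,\beta^{-3/8}\qquad\text{and}\qquad|z_1|\le|z|^\beta<|z_1|+\beta^{-5/8}.
\]
For fixed $z_1$ and a fixed sign of $z_2$, substitute $s=|z|^\beta$. Then
\[
|z|^{\beta-3}\,|\mathrm dz_2|=\frac{\mathrm ds}{\beta|z||z_2|}\le\frac{4\id s}{\beta}.
\]
It follows that
\begin{equation}\label{eq:outer}
\int_{\{|z_2|>1-\sigma_0\}}\int_0^1\big[\Phi(z_2,b)-\Phi(z_2,0)\big]\id t\id z_2
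\le C\beta^{-3/8}\beta^{-5/8}\beta^{-1}=\frac{C}{\beta^2}.
\end{equation}

Adding \eqref{eq:inner} and \eqref{eq:outer}, and using $4/\gamma\le4/\beta+C/\beta^2$, we obtain
\[
\cF(u)\le\frac4\beta-\frac{cM-C}{\beta^2}.
\]
Since $M\ge\log\beta/(4\log4)-1$, the result follows for large $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $C_2=4$. By Lemma \ref{lem:cell}, the first inequality in \eqref{eq:main plane} follows from Proposition
\ref{prop:upper}, and the second from Proposition \ref{prop:plane lower}. The inequalities \eqref{eq:main space} follow from
\eqref{eq:known} and Proposition \ref{prop:space lower}.
\end{proof}

\begin{remark}
The gap is already visible on a family of smooth functions with uniformly bounded gradients. With $X$ as in Proposition
\ref{prop:upper}, the functions
\[
u_\lambda(x):=x_1+\lambda^{-1/\gamma}X(\lambda^{1/\gamma}x_2)
\]
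converge uniformly to $\ell$, and
\[
\limsup_{\lambda\to\infty}F_{\gamma,\lambda}(u_\lambda,Q)\le\left(1-c\,\frac{\log\gamma}{\gamma}\right)\frac{C_2}{\gamma+1}|D\ell|(Q).
\]
By the result of Lahti--Li \cite{LL}, no family converging to $\ell$ area-strictly can go below $\frac{C_2}{\gamma}|D\ell|(Q)$.

The threshold $\gamma_0$ given by our proof is very large. In particular, the argument does not decide the case $\gamma=n=2$, nor
does it decide whether $\kappa(n,\gamma)=1$ when $n\ge3$.
\end{remark}

\end{document}
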